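\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
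\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\nm}{Nm}
\DeclareMathOperator{\n}{N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title[Cubic hypersurfaces over number fields]{Cubic hypersurfaces and a partition of unity for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poisson summation on a self-dual lattice is used to construct a smooth substitute for the Farey dissection over any number field $K$. This leads to a short proof of the theorem of Browning and Vishe that every non-singular cubic form over $K$ in at least ten variables has a non-trivial zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

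\section{Introduction}

The circle method counts the integer zeros of a polynomial by integrating an exponential sum over $\RR/\ZZ$. When there are few variables one follows Kloosterman \cite{K}, dissecting the circle in such a way that all fractions with a given denominator can be summed before absolute values are taken. Over a number field the circle becomes a torus, and the Farey dissection has to be replaced by something else. Browning and Vishe \cite{BV} supplied a replacement and used it to obtain the following result, of which we shall give a much shorter proof.

\begin{theorem}\label{t:10}
If $n\geq 10$, then every non-singular cubic hypersurface $X\subset\PP^{n-1}_K$ over a number field $K$ has a $K$-rational point.
\end{theorem}

As in \cite{BV}, this is deduced from a weighted asymptotic formula with a power saving, which is stated as Theorem \ref{t:10'}.

For $K=\QQ$ the theorem is due to Heath-Brown \cite{hb-10}, and Hooley \cite{hooley} went on to prove the Hasse principle for $n=9$. Still over $\QQ$, Bonolis, Browning, Glas and Wang \cite{BBGW} have recently removed the hypothesis of non-singularity for $n\geq 10$. For general $K$, Skinner \cite{skinner} treated $n\geq 13$ without Kloosterman's refinement. The proof in \cite{BV} extends to ideals the $\delta$-function of Duke, Friedlander and Iwaniec \cite{DFI}, in the form given to it by Heath-Brown \cite{H}. (An adelic version is used by Getz \cite{getz} to study quadratic forms.) It requires a long analysis of the resulting kernel by means of the Dedekind zeta function. It also imports Skinner's estimates for cubic integrals and for sums to square-full moduli, and it needs the large sieve, together with a second treatment of square-full moduli, to deal with the dual variety.

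We now describe the tool that takes the place of the $\delta$-function. Let $K$ have degree $d$, ring of integers $\fo$ and different $\fd$. Put $V=K\otimes_\QQ\RR=\bigoplus_\sigma K_\sigma$, where $\sigma$ runs over the infinite places, and let $\nm$ be the absolute value of the norm from $V$ to $\RR$. The denominator of $\gamma\in K$ is the ideal
$$
\fq_\gamma=\{q\in\fo: q\gamma\in\fd^{-1}\}.
$$
For $\tau\in V$ and a non-zero ideal $\fq\subseteq\fo$ we set
\begin{equation}\label{eq:R}
\tau^*=\big(\sqrt{1+|\tau_\sigma|^2}\big)_\sigma\in V,\qquad
R=R(\fq,\tau)=(\n\fq\cdot\nm\tau^*)^{1/d}\geq 1.
\end{equation}

\begin{theorem}\label{t:part}
Let $Q\geq 1$. There are smooth functions $p_\fq:V\to\RR$ and a number $\kappa_Q$ such that
$$
\sum_{\gamma\in K}p_{\fq_\gamma}\big(Q^2(\alpha-\gamma)\big)=\kappa_Q
$$
for all $\alpha\in V$. For every $A>0$ we have $\kappa_Q=1+O_A(Q^{-A})$ and
$$
p_\fq(\tau)\ll_A(1+R/Q)^{-A},\qquad p_\fq(\tau)-1\ll_A (R/Q)^A.
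$$
\end{theorem}

Over $\QQ$, Marmon and Vishe \cite[Prop.~1.2]{MV} derived a partition of this shape from the $\delta$-function. In \S\ref{s:part} we obtain Theorem \ref{t:part} directly, by two applications of Poisson summation.

Since the bounds involve $\fq$ and $\tau$ only through $R$, the rest of the proof also contracts. The whole error term is dominated by a negative power of the size of the variables, times a single quantity independent of that size. The finiteness of this quantity, which includes the convergence of the singular series, follows from one mean value estimate, Theorem \ref{t:mean}. In that estimate the dual variety is handled by counting dimensions and heights, and cancellation between numerators is needed only for prime moduli.

Several of the ideas used are not new. The treatment of the Hessian in Lemma \ref{lem:hess}, and of the exponential sums in Lemmas \ref{lem:prime}--\ref{lem:box}, goes back to Heath-Brown \cite{hb-10}; see also \cite{BHB} and \cite{skinner}. Working near a point with non-zero Hessian is a device of Hooley \cite{hooley}, as is the use of smooth rational points on the dual variety. The latter idea and the separation of cube-free from cube-full moduli both feature in \cite{BBGW}. The choice of a generator in \S\ref{s:error} follows \cite[\S2]{BV}. We prove everything that we need from these sources. Apart from textbook material, we rely only on Deligne's bound \cite{deligne} and Lewis's theorem on local solubility \cite{lewis}, both of which are also used in \cite{BV}.

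\section{Technical preliminaries}

Fix a non-singular cubic form $F\in\fo[X_1,\dots,X_n]$ defining $X$, with $n\geq 10$. Implied constants may depend on $K$, on $F$, on the weight $W$ chosen in \S\ref{s:app}, and on the exponents $A$ and $\ve>0$. All ideals are non-zero. An exponent $n$ or $\rho$ on an ideal denotes a Cartesian power. We write $\E$ for the mean of a function on a finite set, or of a periodic function on a lattice.

\subsection{Lattices and characters}

Let $\tr:V\to\RR$ be the trace and put $\e(v)=\exp(2\pi i\tr v)$. We give $V$ the Euclidean norm $\|v\|=\tr(v\bar v)^{1/2}$ and the corresponding Lebesgue measure, and similarly for powers of $V$. Note that $\|uv\|\leq\|u\|\|v\|$ and
\begin{equation}\label{eq:amgm}
\|v\|\geq(\nm v)^{1/d}.
\end{equation}
Let $D=\n\fd$. A fractional ideal $\fa$ is a lattice of covolume $\sqrt D\n\fa$, whose dual for the trace form is $\hat\fa=\fa^{-1}\fd^{-1}$. For a Schwartz function $f$ on $V^n$ let $\hat f(\m)=\int f(\x)\e(-\m.\x)\dd\x$. Poisson summation then reads
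\begin{equation}\label{eq:poisson}
\sum_{\x\in\y+\fa^n}f(\x)=D^{-n/2}(\n\fa)^{-n}\sum_{\m\in\hat\fa^n}\e(\m.\y)\hat f(\m).
\end{equation}

An additive character of $\fo$ is primitive modulo $\fq$ if $\fq$ is the largest ideal in its kernel. These characters are the functions $\e(\gamma\,\cdot)$, for $\gamma\in K/\hat\fo$ with $\fq_\gamma=\fq$. If $\chi$ is one of them, they may also be listed as $\chi(a\,\cdot)$ for $a\in(\fo/\fq)^*$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(i)] Let $f$ be a Schwartz function on $V$ and let $A>d$. If the non-zero vectors of a lattice $\Gamma\subset V$ have length at least $\lambda>0$, then $\sum_{0\neq v\in\Gamma}|f(v)|\ll_f\lambda^{-A}$.
\item[(ii)] Let $Y\subseteq\overline K^n$ be a Zariski closed set of dimension at most $k$, let $\fa$ be a fractional ideal and let $B>0$. Each coset of $\fa^n$ in $K^n$ contains $O_Y((1+B/\n\fa)^k)$ points $\x\in Y$ with $\|\x\|^d\leq B$.
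\end{enumerate}
\end{lemma}

\begin{proof}
A $\lambda$-separated subset of $V$ has $O((1+T/\lambda)^d)$ points of length at most $T$. Since $f(v)\ll\|v\|^{-A}$, part (i) follows by dyadic summation. By \eqref{eq:amgm}, the same remark shows that each coordinate in (ii) takes $O(1+B/\n\fa)$ values. We now use induction on $k$, with a constant depending on $Y$ only through the sum of the degrees of its components. On a component of positive dimension some coordinate is non-constant, and fixing its value lowers the dimension without increasing the degree.
\end{proof}

\subsection{The Hessian and the dual form}

Let $H(\x)$ be the Hessian matrix of $F$. The trilinear form $\x.H(\y)\z$ is symmetric, $H(\x)\x=2\nabla F(\x)$, and
\begin{equation}\label{eq:taylor}
\begin{split}
F(\y+\z)&=F(\y)+\z.\nabla F(\y)+\y.\nabla F(\z)+F(\z),\\
\nabla F(\y+\z)&=\nabla F(\y)+H(\y)\z+\nabla F(\z).
\end{split}
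\end{equation}
Call a prime $\fp$ good if $\fp\nmid 6$ and $F$ is non-singular modulo $\fp$. All but finitely many primes are good. For a square-free ideal $\fl$ and $\y\in\fo^n$, put
$$
\nu_\fl(\y)=\#\{\z\bmod\fl: H(\y)\z\equiv\0\bmod\fl\}.
$$

\begin{lemma}\label{lem:hess}
\begin{enumerate}
\item[(i)] Over $\overline K$, or modulo a good prime, each fibre of the map $\x\mapsto\nabla F(\x)$ has at most $2^n$ points.
\item[(ii)] The set $\{\y\in\overline K^n:\rank H(\y)\leq\rho\}$ has dimension at most $\rho$.
\item[(iii)] We have $\E_\y\nu_\fl(\y)\ll(\n\fl)^\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projective variety $\nabla F(\x)=x_0^2\bc$ misses the hyperplane $x_0=0$. It is therefore finite, and B\'ezout's theorem gives (i). By \eqref{eq:taylor}, the equation $H(\y)\z=\0$ is equivalent to $\nabla F(\y+\z)=\nabla F(\y-\z)$. Hence its solutions $(\y,\z)$ over $\overline K$ form a set of dimension at most $n$, which implies (ii). Likewise it has at most $(2\n\fp)^n$ solutions modulo a good prime $\fp$. Thus $\E_\y\nu_\fp(\y)\ll1$ for all $\fp$, and (iii) follows by multiplicativity.
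\end{proof}

The Gauss map $g:[\x]\mapsto[\nabla F(\x)]$ is a morphism $\PP^{n-1}\to\PP^{n-1}$ with finite fibres. Hence $\nabla F$ maps the irreducible cone $\mathcal C=\{F=0\}\subset\overline K^n$ onto a cone $\{G=0\}$, where the dual form $G$ is absolutely irreducible and defined over $K$. After scaling $G$ we have an identity
\begin{equation}\label{eq:dual}
G(\nabla F(\x))=U(\x)F(\x),
\end{equation}
in which $G$ and $U$ have coefficients in $\fo$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item[(i)] The determinant $\det H$ does not vanish identically on $\mathcal C$.
\item[(ii)] For $B\geq1$ there are $O(B^{n-2})$ vectors $\bc\in\fo^n$ with $G(\bc)=0$ and $\|\bc\|^d\leq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\nabla F|_{\mathcal C}$ has finite fibres and the characteristic is zero, so its differential is injective at a general point $\x\in\mathcal C$. That is, $H(\x)$ is injective on the hyperplane $\z.\nabla F(\x)=0$. This hyperplane contains $\ker H(\x)$, since $2\z.\nabla F(\x)=\x.H(\x)\z$. This proves (i).

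Differentiating \eqref{eq:dual} gives $H(\x)(\nabla G)(\nabla F(\x))=\frac12U(\x)H(\x)\x$ on $\mathcal C$. By (i), it follows that
\begin{equation}\label{eq:bidual}
(\nabla G)(\nabla F(\x))=\tfrac12U(\x)\x
\end{equation}
on a dense subset of $\mathcal C$, and so on all of $\mathcal C$.

The locus $G=0$, $\nabla G=\0$ has dimension at most $n-2$, so it contributes $O(B^{n-2})$ in (ii), by Lemma \ref{lem:count}. For any other $\bc$, write $\bc=\nabla F(\x)$ with $\x\in\mathcal C$. By \eqref{eq:bidual} the point $x=[\x]=[\nabla G(\bc)]$ is $K$-rational. Let $\mathcal H$ be the multiplicative height on $\PP^{n-1}(K)$, relative to $K$. As $g$ is a morphism given by quadratic forms, we have
$$
\mathcal H(x)^2\ll\mathcal H(g(x))\leq\|\bc\|^d\leq B
$$
(see \cite[Thm.~B.2.5]{HS}). There are $O(T^n)$ points of $\PP^{n-1}(K)$ with height at most $T$ (see \cite{schanuel}), so there are $O(B^{n/2})$ choices for $x$. Given $x$, the vector $\bc$ is determined by one of its coordinates, which takes $O(B)$ values. Finally, $n/2+1\leq n-2$.
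\end{proof}

\section{The smooth partition of unity over $K$}\label{s:part}

We now prove Theorem \ref{t:part}. Let
$$
\psi(t)=\frac{\exp(-\pi t/2)-2^d\exp(-2\pi t)}{2^d-1}.
$$
Then $\psi(0)=-1$. On a Euclidean space of dimension $2d$, the function $\psi(\|\cdot\|^2)$ is the negative of its own Fourier transform. On $V$, which has dimension $d$, the function $f(v)=\psi(\|v\|^2)$ has integral zero, because $2^{d/2}-2^d2^{-d/2}=0$.

Given $\alpha\in V$, write $\lambda(q,a)=(q/Q,\,Q(q\alpha-a))$ for $q,a\in V$, and consider the lattice $\Lambda=\lambda(\fo\times\hat\fo)\subset V^2$. The alternating form $\omega((y,z),(y',z'))=\tr(yz'-zy')$ satisfies
$$
\omega(\lambda(q,a),\lambda(q',a'))=\tr(aq'-qa'),
$$
so $\Lambda$ is its own dual with respect to $\omega$. Its Euclidean dual is therefore its image under the isometry $(y,z)\mapsto(\bar z,-\bar y)$. In particular $\Lambda$ has covolume $1$, and Poisson summation shows that the sum of $\psi(\|\cdot\|^2)$ over $\Lambda$ equals its own negative. Thus
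\begin{equation}\label{eq:theta}
\sum_{q\in\fo}\sum_{a\in\hat\fo}\psi(\|\lambda(q,a)\|^2)=0.
\end{equation}

Define $-\kappa_Q=\sum_{a\in\hat\fo}f(Qa)$, which is the contribution from $q=0$. Lemma \ref{lem:count}(i) gives $\kappa_Q=1+O(Q^{-A})$. We group the remaining terms according to $\gamma=a/q$. For given $\gamma$, the element $q$ runs over $\fq_\gamma\setminus\{0\}$, and with $\tau=Q^2(\alpha-\gamma)$ we have
$$
\|\lambda(q,a)\|^2=\|q/Q\|^2+\|q\tau/Q\|^2=\|q\tau^*/Q\|^2.
$$
Hence \eqref{eq:theta} is the required identity, with
$$
p_\fq(\tau)=\sum_{0\neq v\in\Gamma}f(v),\qquad\Gamma=Q^{-1}\tau^*\fq.
$$

Let $A>d$. By \eqref{eq:amgm} the non-zero vectors of $\Gamma$ have length at least $R/Q$, whence $p_\fq(\tau)\ll(Q/R)^A$. This gives both bounds of the theorem when $R\geq Q$. On the other hand, $\Gamma$ has covolume $\sqrt D(R/Q)^d$, and the non-zero vectors of its dual $Q(\tau^*)^{-1}\hat\fq$ have length $\gg Q/R$. Since $f(0)=-1$ and $\hat f(0)=0$, Poisson summation and Lemma \ref{lem:count}(i) yield
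$$
p_\fq(\tau)-1=\sum_{v\in\Gamma}f(v)\ll(R/Q)^{A-d}.
$$
This gives both bounds when $R\leq Q$, and Theorem \ref{t:part} is proved.

\section{Application to cubic hypersurfaces}\label{s:app}

For each infinite place $\sigma$, choose $\boldsymbol\xi_\sigma\in K_\sigma^n$ with $F(\boldsymbol\xi_\sigma)=0$ and $\det H(\boldsymbol\xi_\sigma)\neq0$. This is possible by Lemma \ref{lem:dual}(i). Indeed, at a real place $F$ has a non-trivial zero, as its degree is odd. This zero is non-singular, so the real zeros are Zariski dense in the cone $F=0$.

Take a closed ball $\mathcal B_\sigma$ about $\boldsymbol\xi_\sigma$ on which $\det H\neq0$. On this ball $\x\neq\0$ and $\nabla F(\x)=\frac12H(\x)\x\neq\0$. Let $W_\sigma\geq0$ be smooth and supported in $\mathcal B_\sigma$, with $W_\sigma(\boldsymbol\xi_\sigma)>0$, and put $W(\x)=\prod_\sigma W_\sigma(\x_\sigma)$. For $P\geq1$ we study
$$
N(P)=\sum_{\x\in\fo^n,\ F(\x)=0}W(\x/P).
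$$
For $\m\in\hat\fq^n$, $\tau\in V$ and $\bu\in V^n$, define
$$
S_\fq(\m)=\sideset{}{^*}\sum_{\chi\bmod\fq}\ \sum_{\x\bmod\fq}\chi(F(\x))\e(\m.\x),\qquad
I(\tau,\bu)=\int_{V^n}W(\x)\e(\tau F(\x)-\bu.\x)\dd\x,
$$
where $\chi$ runs over the primitive characters modulo $\fq$. From now on $Q=P^{3/2}$.

\begin{lemma}\label{lem:formula}
We have
$$
\kappa_QN(P)=\frac{P^{d(n-3)}}{D^{(n-1)/2}}\sum_\fq\int_V\sum_{\m\in\hat\fq^n}\frac{S_\fq(\m)}{(\n\fq)^n}\,p_\fq(\tau)I(\tau,P\m)\dd\tau.
$$
\end{lemma}

\begin{proof}
Let $\Sigma(\alpha)=\sum_{\x\in\fo^n}W(\x/P)\e(\alpha F(\x))$. Its integral over $V/\hat\fo$ is $D^{-1/2}N(P)$. Inserting Theorem \ref{t:part} and unfolding, as the decay of $p_\fq$ permits, we find that
$$
\kappa_QD^{-1/2}N(P)=P^{-3d}\sum_{\gamma\in K/\hat\fo}\int_Vp_{\fq_\gamma}(\tau)\Sigma(\gamma+\tau/P^3)\dd\tau.
$$
Now collect the $\gamma$ with $\fq_\gamma=\fq$, split $\x$ into classes modulo $\fq$, and apply \eqref{eq:poisson} to the function $W(\x/P)\e(\tau F(\x/P))$, whose transform is $P^{dn}I(\tau,P\m)$.
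\end{proof}

The singular series and singular integral are
$$
\fS=\sum_\fq(\n\fq)^{-n}S_\fq(\0),\qquad\fI=\int_VI(\tau,\0)\dd\tau.
$$
Since $W(\0)=0$, Theorem \ref{t:10} is a consequence of the following statement.

\begin{theorem}\label{t:10'}
Both $\fS$ and $\fI$ converge absolutely and are positive. With $\Delta=d/(10n)$ we have, as $P\to\infty$,
$$
N(P)=D^{-(n-1)/2}\fS\fI P^{d(n-3)}+O(P^{d(n-3)-\Delta}).
$$
\end{theorem}

\section{Cubic exponential integrals}

We use integration by parts in the following standard form. Suppose that $w$ has bounded support and bounded derivatives of every order. Suppose that, on this support, a real phase $\phi$ has gradient of size $\gg\lambda$, and all its derivatives of positive order are $O(\lambda)$. Then $\int w\exp(i\phi)\ll(1+\lambda)^{-A}$ for every $A>0$.

\begin{lemma}\label{lem:I}
For every $A>0$ we have $I(\tau,\bu)\ll(\nm\tau^*)^{-n/2}(1+\|\bu/\tau^*\|)^{-A}$.
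\end{lemma}

\begin{proof}
The integral is a product over the places $\sigma$. Fix one, drop it from the notation, and put $k=n[K_\sigma:\RR]$. It suffices to show that the corresponding factor $J$ is $O((\tau^*)^{-k/2}(1+|\bu|/\tau^*)^{-A})$.

If $|\bu|\geq C\tau^*$ for a suitably large constant $C$, we may take $\lambda=|\bu|$ above. Then $J\ll|\bu|^{-A-k/2}$, which is enough. Otherwise we use
$$
|J|^2\leq\int_{|\h|\ll1}\left|\int W(\x+\h)W(\x)\e\big(\tau(F(\x+\h)-F(\x))\big)\dd\x\right|\dd\h.
$$
By \eqref{eq:taylor}, the gradient of $F(\x+\h)-F(\x)$ is $H(\x+\h/2)\h$. On the support of the integrand $\x+\h/2$ lies in the ball $\mathcal B$, where $H^{-1}$ is bounded. We may therefore take $\lambda=|\tau||\h|$ in the inner integral, which gives
\[
|J|^2\ll\int_{|\h|\ll1}(1+|\tau||\h|)^{-k-1}\dd\h\ll(\tau^*)^{-k}.\qedhere
\]
\end{proof}

The next bound separates $P$ from all the other variables.

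\begin{lemma}\label{lem:major}
For $\m\in\hat\fq^n$ and every $A>0$ we have
$$
p_\fq(\tau)I(\tau,P\m)-1_{\m=\0}\,I(\tau,\0)\ll\frac{(R/P)^{\Delta}}{(\nm\tau^*)^{n/2}\,(1+R^{2/3}\|\m/\tau^*\|)^{A}}.
$$
\end{lemma}

\begin{proof}
For $\m=\0$ use Lemma \ref{lem:I} and $p_\fq(\tau)-1\ll(R/Q)^\Delta\leq(R/P)^\Delta$. For $\m\neq\0$ put $b=\|\m/\tau^*\|$. By \eqref{eq:amgm} we have $b\gg1/R$. Theorem \ref{t:part} and Lemma \ref{lem:I} give
$$
p_\fq(\tau)I(\tau,P\m)\ll(\nm\tau^*)^{-n/2}(1+R/Q)^{-2A/3}(1+Pb)^{-A-\Delta}.
$$
Here $(1+Pb)^{-\Delta}\ll(R/P)^\Delta$. Moreover $(1+R/Q)^{2/3}\geq\max\{1,R^{2/3}/P\}$, and therefore $(1+R/Q)^{2/3}(1+Pb)\geq1+R^{2/3}b$.
\end{proof}

\section{Cubic exponential sums}

Let $\chi$ be a primitive character modulo $\fq$. For $\bc\in\fo^n$ put
$$
\tilde S_\fq(\bc)=\sum_{a\in(\fo/\fq)^*}\ \sum_{\x\bmod\fq}\chi(aF(\x)+\bc.\x),\qquad
s_\fq(\bc)=\frac{|\tilde S_\fq(\bc)|}{(\n\fq)^{n/2+1}}.
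$$
On rescaling $a$ and $\x$ by units, we see that $\tilde S_\fq(t\bc)=\tilde S_\fq(\bc)$ for $t\in(\fo/\fq)^*$, and that the sum does not depend on $\chi$. By the Chinese remainder theorem it is therefore multiplicative in $\fq$. Trivially $s_\fq(\bc)\leq(\n\fq)^{n/2}$. This section is devoted to the following estimate.

\begin{theorem}\label{t:mean}
Let $\theta=1/(3n)$. For $B\geq1$ we have
$$
\sum_{\n\fq\leq B^3}\ \sum_{\|\bc\|^d\leq B}s_\fq(\bc)\ll B^{n+2-\theta}.
$$
\end{theorem}

\subsection{Prime moduli}

Let $f$ be a cubic polynomial in $k$ variables over $\fo/\fp$, where $\fp\nmid3$, and suppose that its cubic part is non-singular. Deligne's theorem \cite[Thm.~8.4]{deligne} states that $|\sum_\x\chi(f(\x))|\leq2^k(\n\fp)^{k/2}$ for any non-trivial character $\chi$.

\begin{lemma}\label{lem:prime}
We have $s_\fp(\bc)\ll1$. If $\fp\nmid G(\bc)$, then $s_\fp(\bc)\ll(\n\fp)^{-1/2}$.
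\end{lemma}

\begin{proof}
We may assume that $\fp$ is good, and then the first bound is immediate from Deligne's theorem. Suppose that $\fp\nmid G(\bc)$, so that $\bc\not\equiv\0\bmod\fp$. The restriction of $F$ to $\bc.\x=0$ is non-singular modulo $\fp$. Indeed, at a singular point we would have $\nabla F(\x)=t\bc$ with $t\neq0$, and $3F(\x)=t\bc.\x=0$, contrary to \eqref{eq:dual}. Summing $\tilde S_\fp(t\bc)=\tilde S_\fp(\bc)$ over $t\in(\fo/\fp)^*$, we obtain
$$
(\n\fp-1)\tilde S_\fp(\bc)=\sum_{a\in(\fo/\fp)^*}\Big(\n\fp\sum_{\bc.\x\equiv0}\chi(aF(\x))-\sum_\x\chi(aF(\x))\Big).
$$
By Deligne's theorem the bracket is $O((\n\fp)^{(n+1)/2})$.
\end{proof}

\subsection{Square-full moduli}

Throughout this subsection $\fr$ is square-full. Write $\fr=\fk^2\fl$ with $\fl$ square-free, so that $\fl\mid\fk$, and let $\nu=\nu_\fl$. For $a$ coprime to $\fr$ define
$$
M_a(\bc)=\sum_{\substack{\y\bmod\fk\\ a\nabla F(\y)+\bc\equiv\0\bmod\fk}}\nu(\y)^{1/2}.
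$$

\begin{lemma}\label{lem:point}
We have $s_\fr(\bc)\leq\E_{a\in(\fo/\fr)^*}M_a(\bc)$. In particular $s_{\fp^2}(\bc)\ll1$.
\end{lemma}

\begin{proof}
Let $\chi$ be primitive modulo $\fr$ and let $f(\x)=aF(\x)+\bc.\x$. Since $\fr\mid\fk^3$, it follows from \eqref{eq:taylor} that $\E_\x\chi(f(\x))=\E_\y\chi(f(\y))J(\y)$, where
$$
J(\y)=\E_{\z\in\fk^n}\chi\big(\z.\nabla f(\y)+a\y.\nabla F(\z)\big).
$$
Translating $\z$ by $\bu\in(\fk\fl)^n$ multiplies each term by $\chi(\bu.\nabla f(\y))$. Hence $J(\y)=0$ unless $\nabla f(\y)\equiv\0\bmod\fk$. Furthermore,
$$
|J(\y)|^2\leq\E_{\bu\in\fk^n}\Big|\E_{\z\in\fk^n}\chi(a\z.H(\y)\bu)\Big|=\frac{\nu(\y)}{(\n\fl)^n},
$$
because the inner mean detects the condition $H(\y)\bu\equiv\0\bmod\fk\fl$, and $\fk/\fk\fl\cong\fo/\fl$ as $\fo$-modules. Thus $|\E_\x\chi(f(\x))|\leq(\n\fr)^{-n/2}M_a(\bc)$, and summing over $a$ gives the first claim. If $\fr=\fp^2$ then $\nu=1$, and $M_a(\bc)\ll1$ by Lemma \ref{lem:hess}(i).
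\end{proof}

\begin{lemma}\label{lem:box}
If $\n\fr\leq B^3$, then $\sum_{\|\bc\|^d\leq B}s_\fr(\bc)\ll B^{n+\ve}$.
\end{lemma}

\begin{proof}
It suffices to prove this for $M_a$ in place of $s_\fr$. Fix a Schwartz function $w\geq0$ on $V^n$ such that $w\geq1$ on the unit ball and $\hat w$ is supported in that ball. We insert the majorant $w(\bc/B^{1/d})$ and apply \eqref{eq:poisson} to the sum over $\bc\equiv-a\nabla F(\y)\bmod\fk$. With $\Phi_\h(\y)=\e(-a\h.\nabla F(\y))$, this gives
\begin{equation}\label{eq:box}
\sum_{\|\bc\|^d\leq B}M_a(\bc)\ll B^n\sum_{\substack{\h\in\hat\fk^n\\ \|\h\|^d\leq1/B}}\Big|\E_\y\nu(\y)^{1/2}\Phi_\h(\y)\Big|.
\end{equation}
The function $\nu$ is periodic modulo $\fl$, so Cauchy's inequality and Lemma \ref{lem:hess}(iii) yield
\begin{align*}
\Big|\E_\y\nu(\y)^{1/2}\Phi_\h(\y)\Big|^2
&\ll B^\ve\E_\y\Big|\E_{\bu\in\fl^n}\Phi_\h(\y+\bu)\Big|^2\\
&\leq B^\ve\E_{\bu\in\fl^n}\Big|\E_\y\e(a\y.H(\h)\bu)\Big|=\frac{B^\ve}{\iota(\h)}.
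\end{align*}
Here $\iota(\h)$ is the order of the image of $H(\h)\fl^n$ in $(\hat\fk/\hat\fo)^n$, a group on which $a$ acts invertibly.

Let $\rho=\rank H(\h)$. We claim that $\iota(\h)\gg(B/\n\fl)^\rho$. This is clear if $\rho=0$. Otherwise take an invertible $\rho\times\rho$ submatrix $H'$ of $H(\h)$, and note that $\nm\det H'\ll B^{-\rho}$. On discarding the other rows and columns we get
$$
\iota(\h)\geq[H'\fl^\rho+\hat\fo^\rho:\hat\fo^\rho]\geq\frac{\covol(\hat\fo^\rho)}{\covol(H'\fl^\rho)}\gg\Big(\frac B{\n\fl}\Big)^\rho,
$$
as claimed. By Lemmas \ref{lem:count}(ii) and \ref{lem:hess}(ii), there are $O((1+\n\fk/B)^\rho)$ vectors $\h$ in \eqref{eq:box} for which the rank is $\rho$. Hence \eqref{eq:box} is
$$
\ll B^{n+\ve}\sum_{\rho=0}^n\Big(1+\frac{\n\fk}B\Big)^\rho\Big(\frac{\n\fl}B\Big)^{\rho/2}
\ll B^{n+\ve}\sum_{\rho=0}^n\Big(\frac{\n\fl}B+\frac{\n\fr}{B^3}\Big)^{\rho/2}.
$$
The lemma follows, since $(\n\fl)^3\leq\n\fr\leq B^3$.
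\end{proof}

\begin{lemma}\label{lem:ondual}
Let $\eta=1/(3n-3)$. If $\n\fr\leq B^3$, then
$$
\sum_{\|\bc\|^d\leq B,\ G(\bc)=0}s_\fr(\bc)\ll(\n\fr)^{2/3}B^{n-1-\eta+\ve}.
$$
\end{lemma}

\begin{proof}
Call the sum $Z$. We first show that $Z\ll\n\fk\cdot B^{n-1+\ve}$. If $\n\fk\geq B$ this follows from Lemma \ref{lem:box}. If $\n\fk<B$, then by Lemma \ref{lem:count}(ii) each class modulo $\fk$ contains $O((B/\n\fk)^{n-1})$ of the vectors $\bc$. The function $M_a$ is periodic modulo $\fk$, and
$$
\sum_{\bc\bmod\fk}M_a(\bc)=\sum_{\y\bmod\fk}\nu(\y)^{1/2}\ll(\n\fk)^{n+\ve}
$$
by Lemma \ref{lem:hess}(iii). So the bound follows from Lemma \ref{lem:point}.

Thus $Z\ll(\n\fr)^{1/2}B^{n-1+\ve}$. We also have $Z\ll(\n\fr)^{n/2}B^{n-2}$, by Lemma \ref{lem:dual}(ii) and the trivial bound for $s_\fr$. The lemma is the geometric mean of these two estimates, with weights $1-\eta$ and $\eta$.
\end{proof}

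\subsection{Proof of Theorem \ref{t:mean}}

Let $\fb$ run over cube-free ideals and let $1\leq L\leq B^3$. For any $\beta>0$,
$$
\sum_{\n\fb\leq L}s_\fb(\bc)\leq L^\beta\prod_\fp\Big(1+\frac{s_\fp(\bc)}{(\n\fp)^\beta}+\frac{s_{\fp^2}(\bc)}{(\n\fp)^{2\beta}}\Big).
$$
By Lemmas \ref{lem:prime} and \ref{lem:point}, the product is $O(1)$ for $\beta=1+\ve$. If $G(\bc)\neq0$ and $\|\bc\|^d\leq B$, we take $\beta=1/2+\ve$ instead. The primes not dividing $G(\bc)$ then contribute $O(1)$ in total, and every other prime contributes a bounded factor, so the product is $O(B^\ve)$.

Write $\fq=\fb\fr$ as a product of coprime ideals, with $\fb$ cube-free and $\fr$ cube-full, and take $L=B^3/\n\fr$. By Lemmas \ref{lem:box} and \ref{lem:ondual}, the sum in Theorem \ref{t:mean} is
$$
\ll B^{O(\ve)}\sum_{\substack{\n\fr\leq B^3\\ \fr\text{ cube-full}}}\bigg\{\Big(\frac{B^3}{\n\fr}\Big)^{1/2}B^n+\frac{B^3}{\n\fr}(\n\fr)^{2/3}B^{n-1-\eta}\bigg\}.
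$$
The sum of $(\n\fr)^{-1/3-\ve}$ over cube-full ideals converges, as its Euler product shows. The total is therefore $O(B^{n+2-\eta+O(\ve)})$, which suffices because $\eta>\theta$. \qed

\section{Final deduction of Theorem \ref{t:10}}

It remains to prove Theorem \ref{t:10'}. Fix $A=d(n+2)$ and put
$$
E=\sum_\fq\int_V\frac{R^\Delta}{(\nm\tau^*)^{n/2}(\n\fq)^n}\sum_{\m\in\hat\fq^n}\frac{|S_\fq(\m)|}{(1+R^{2/3}\|\m/\tau^*\|)^A}\dd\tau,
$$
with $R$ as in \eqref{eq:R}. This does not depend on $P$. Suppose that $E$ is finite. Then the terms $\m=\0$, together with Lemma \ref{lem:I}, show that $\fS$ and $\fI$ converge absolutely. Lemmas \ref{lem:formula} and \ref{lem:major} give
$$
\kappa_QN(P)=D^{-(n-1)/2}P^{d(n-3)}\big(\fS\fI+O(EP^{-\Delta})\big),
$$
and $\kappa_Q=1+O(P^{-\Delta})$. So we need only show that $E<\infty$ and that $\fS,\fI>0$.

\subsection{Treatment of $E$}\label{s:error}

We begin by passing from $S_\fq$ to $\tilde S_\fq$. Fix $\fq$ and $\tau$. By the prime ideal theorem for ideal classes, each class contains $\gg L/\log L$ primes of norm at most $L$, once $L$ is large. As $\fq$ has only $O(\log\n\fq)$ prime factors, there is a prime $\fe\nmid\fq$ with $\n\fe\ll(\n\fq)^\ve$ such that $\fq\fd\fe=(q)$ is principal. By Dirichlet's unit theorem we may choose the generator $q$ so that the components of $q\tau^*$ have comparable sizes. Then
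$$
\|q\tau^*\|\ll\nm(q\tau^*)^{1/d}\ll R^{1+\ve}.
$$
Hence $\m\mapsto\bc=q\m$ is an injection of $\hat\fq^n$ into $\fo^n$, with $\|\bc\|\ll R^{1+\ve}\|\m/\tau^*\|$.

Choose $\mu\in\fe$ with $\mu\equiv1\bmod\fq$. Then $\mu/q$ has denominator $\fq$, so that $\chi(x)=\e(\mu x/q)$ is primitive modulo $\fq$. Since $(\mu-1)\m\in\hat\fo^n$, we have $\chi(\bc.\x)=\e(\m.\x)$ for $\x\in\fo^n$. Thus $S_\fq(\m)=\tilde S_\fq(\bc)$. On using $\n\fq\cdot\nm\tau^*=R^d$, we conclude that
$$
E\ll\sum_\fq\int_V\frac{R^{\Delta+d(1-n/2)}}{\nm\tau^*}\sum_{\bc\in\fo^n}\frac{s_\fq(\bc)}{(1+\|\bc\|/R^{1/3+\ve})^A}\dd\tau.
$$

Let $T\geq1$ be a power of $2$ and consider the range $T/2<R\leq T$, in which both $\n\fq$ and $\nm\tau^*$ are at most $T^d$. Firstly,
$$
\int_{\nm\tau^*\leq T^d}\frac{\mathrm d\tau}{\nm\tau^*}\leq T^{d\ve}\int_V\frac{\mathrm d\tau}{(\nm\tau^*)^{1+\ve}}\ll T^{d\ve},
$$
the last integral being a product of convergent integrals over the $K_\sigma$. Secondly, Theorem \ref{t:mean} with $B=(2^jT^{1/3+\ve})^d$ gives
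$$
\sum_{\n\fq\leq T^d}\sum_{\bc\in\fo^n}\frac{s_\fq(\bc)}{(1+\|\bc\|/T^{1/3+\ve})^A}
\ll\sum_{j\geq0}2^{-jA}(2^jT^{1/3+\ve})^{d(n+2-\theta)}\ll T^{d(n+2-\theta)/3+O(\ve)}.
$$
This range therefore contributes $O(T^\beta)$ to $E$, where
$$
\beta=\Delta+d\Big(1-\frac n2+\frac{n+2-\theta}3\Big)+O(\ve)=\frac d{10n}-\frac d{9n}-\frac{d(n-10)}6+O(\ve).
$$
Since $n\geq10$, this is negative for small $\ve$. Summing over $T$ shows that $E<\infty$.

\subsection{Conclusion}

The map $F:V^n\to V$ is a submersion on the support of $W$. It therefore pushes the measure $W(\x)\dd\x$ forward to one with a smooth, compactly supported density $\phi$. We have $\phi(0)>0$, because $W\geq0$ and $W$ is positive at a zero of $F$. Now $I(\tau,\0)=\hat\phi(-\tau)$, and Fourier inversion gives $\fI=\phi(0)>0$.

The sum $S_\fq(\0)=\tilde S_\fq(\0)$ is multiplicative in $\fq$. Hence $\fS$ is an absolutely convergent product of the local factors
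$$
\sum_{j\geq0}(\n\fp)^{-jn}S_{\fp^j}(\0)=\lim_{k\to\infty}\frac{\#\{\x\bmod\fp^k:F(\x)\equiv0\bmod\fp^k\}}{(\n\fp)^{k(n-1)}}.
$$
Lewis \cite{lewis} proved that a cubic form in at least ten variables over a finite extension of $\QQ_p$ has a non-trivial zero. For $F$ such a zero is non-singular, so Hensel's lemma shows that each local factor is positive. Thus $\fS>0$, and Theorems \ref{t:10'} and \ref{t:10} are proved.

\end{document}
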